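\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\newtheorem{mythm}{Theorem}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myobs}[mythm]{Observation}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{myconj}{Conjecture}
\newtheorem{myq}{Open Problem}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\hideLIPIcs
\nolinenumbers

\title{Empty Triangles: Near-Linear Bounds for Monotone and Twist-Free Drawings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Simple drawings, Monotone drawings, Twisted drawings, Empty triangles}

\begin{document}

\maketitle

\begin{abstract}
Straight-line drawings of the complete graph $K_n$ have $\Omega(n^2)$ empty triangles, whereas the twisted drawing has only $2n-4$.
The latter is conjectured to be the minimum over all simple drawings.
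For $x$-monotone drawings, the minimum was only known to lie between $n$ and $\mathcal{O}(n^2)$.
We determine it up to a factor of $\mathcal{O}(\log n\log\log n)$.
Specifically, we prove that
(1)~there are $x$-monotone drawings of $K_n$ with only $\mathcal{O}(n\log^2 n)$ empty triangles,
(2)~every $x$-monotone drawing of $K_n$ has $\Omega(n\log n/\log\log n)$ empty triangles, and
(3)~the number of empty triangles is superlinear whenever some fixed twisted drawing is excluded as a subdrawing.
In particular, the conjectured bound of $2n-4$ holds for all sufficiently large $x$-monotone, cylindrical, and separable drawings.
Both lower bounds come from a new property of all simple drawings of $K_n$: each side of a triangle contains empty triangles at two or more of its three corners.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{simple drawing} of a graph, vertices are distinct points in the plane, edges are Jordan arcs that join their end-vertices and avoid all other vertices, and two edges meet at most once, in a shared end-vertex or in a proper crossing.
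Hence any three vertices of a simple drawing of $K_n$ span a simple closed curve, called a \emph{triangle}.
Its two \emph{sides} are the closures of the two regions it bounds, and its three vertices are the \emph{corners} of these sides.
A side is \emph{empty} if there is no vertex in its interior, and a triangle is \emph{empty} if it has an empty side.
How few empty triangles a drawing can have depends heavily on the shape of its edges.

A simple drawing is \emph{$x$-monotone}, or just \emph{monotone}, if every vertical line meets every edge at most once.
Monotone drawings are among the best-studied generalizations of straight-line drawings.
For example, they have a local combinatorial description~\cite{bfk}, they can be recognized efficiently for $K_n$~\cite{ahpsv}, and they can always be completed to monotone drawings of $K_n$~\cite{ks}.
In this work we ask whether, with regard to empty triangles, they resemble straight-line drawings or general simple drawings.
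It turns out that they differ from both.
We first summarize what is known at these two ends.

\subparagraph*{Drawings with Many Empty Triangles.}

The minimum number of empty triangles in a straight-line drawing of $K_n$ is $\Theta(n^2)$~\cite{bf,km}, with a leading coefficient between $1$ and about $1.62$~\cite{bf,bv}.
Arroyo, McQuillan, Richter, and Salazar~\cite{amrs} carried the quadratic lower bound over to pseudolinear drawings and to (generalized) convex drawings.

\subparagraph*{Drawings with Few Empty Triangles.}

The \emph{twisted drawing} $\T_n$ has vertices $v_1,\dots,v_n$, and its crossing pairs of edges are exactly the pairs $v_iv_\ell$, $v_jv_k$ with $i<j<k<\ell$.
Harborth~\cite{h} observed that $\T_n$ has just $2n-4$ empty triangles.
Aichholzer, Hackl, Pilz, Ramos, Sacrist\'an, and Vogtenhuber verified that this is optimal for $n\le 8$ and conjectured the following.

\begin{myconj}[\cite{ahprsv}]\label{conj:main}
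Every simple drawing of $K_n$ with $n\geq 4$ has at least $2n-4$ empty triangles.
\end{myconj}

Fulek and Ruiz-Vargas~\cite{fr,r} showed that every vertex belongs to two empty triangles, and the best published lower bound on their total number is $n$~\cite{ahprsv}.
Garc\'ia, Tejel, Vogtenhuber, and Weinberger~\cite{gtvw} proved that all generalized twisted drawings have exactly $2n-4$ empty triangles.
For monotone drawings we are not aware of any earlier bounds other than the general lower bound of $n$ and the quadratic upper bound inherited from straight-line drawings.

\subparagraph*{Unavoidable Subdrawings.}

Call two simple drawings of $K_n$ \emph{weakly isomorphic} if, for suitable labelings, the same pairs of edges cross in both.
We say that a drawing is \emph{$\T_k$-free} if no $k$ of its vertices induce a subdrawing weakly isomorphic to~$\T_k$.
By a theorem of Pach, Solymosi, and T\'oth~\cite{pst}, large $\T_k$-free drawings contain large subdrawings that look like point sets in convex position.
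These subdrawings have plenty of empty triangles.
However, this alone says little about the whole drawing, as a single further vertex can lie in many of these triangles.

\subparagraph*{Our Contribution.}

After collecting some basic facts in Section~\ref{sec:basics}, we prove our main tool in Section~\ref{sec:corners}:
in any simple drawing of $K_n$, at least two corners of every side are corners of empty sides contained in it (Theorem~\ref{thm:corners}).

In Section~\ref{sec:lower} we deduce that monotone drawings of $K_n$ have $\Omega(n\log n/\log\log n)$ empty triangles (Theorem~\ref{thm:monotone-lower}).
We further show that $\T_k$-free drawings have $\Omega(n(\log n)^{\varepsilon})$ empty triangles, for some $\varepsilon>0$ depending on $k$ (Theorem~\ref{thm:twist-free}).
This characterizes the hereditary classes of drawings in which linearly many empty triangles are possible (Corollary~\ref{cor:dichotomy}).
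It also confirms Conjecture~\ref{conj:main} for all large drawings in several classes (Corollary~\ref{cor:classes}).

In Section~\ref{sec:construction} we construct monotone drawings of $K_n$ with $\mathcal{O}(n\log^2 n)$ empty triangles (Theorem~\ref{thm:upper}).
So the minimum for monotone drawings is $n(\log n)^{\Theta(1)}$, and the same is true for $\T_k$-free drawings with any sufficiently large fixed~$k$.
We do not determine the exact power of the logarithm, and we do not prove Conjecture~\ref{conj:main} for general simple drawings.
We come back to both points in Section~\ref{sec:conclusion}.

\section{Basic Properties}\label{sec:basics}

All drawings in this paper are simple drawings of complete graphs, and logarithms are to base~$2$.
When convenient, we add a point at infinity, so that both sides of a triangle are closed disks.
The \emph{rotation} of a vertex is the cyclic order of the edges around it.
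Weakly isomorphic drawings have the same rotations, up to reversing all of them~\cite{g,k}, and the rotations determine which triangles are empty~\cite{ahprsv}.

We repeatedly use the well-known fact that a simple drawing of $K_4$ has at most one crossing.
Together with the Jordan curve theorem, it yields the following.

\begin{myobs}\label{obs:k4}
Let $w$ be a vertex in the interior of a side $S$.
Each edge from $w$ to a corner of $S$ either lies in $S$, or it crosses the edge opposite to that corner and reaches the corner from outside of~$S$.
The latter happens for at most one corner.
Further, every triangle that lies in $S$ has a side contained in~$S$.
\end{myobs}

We call a corner $v$ of a side $S$ \emph{served in $S$} if $v$ is a corner of some empty side $S'\subseteq S$.
A sufficient condition for this follows from a result of Fulek and Ruiz-Vargas~\cite{fr,r}, which we use in the form given by Aichholzer et al.

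\begin{mylem}[{\cite[Section~2]{ahprsv}}]\label{lem:star}
For every vertex $v$ of a simple drawing of $K_n$ in the plane with $n\ge4$, there is a triangle $vxz$ whose bounded side is empty and whose edge $xz$ crosses no edge incident to~$v$.
\end{mylem}

\begin{mylem}\label{lem:unblocked}
Let $S$ be a side with corners $v,a,b$.
If there is no vertex $w$ in the interior of $S$ such that $vw$ crosses $ab$, then $v$ is served in~$S$.
\end{mylem}

\begin{proof}
We may assume that $S$ is not empty and, after moving the point at infinity, that $S$ is bounded.
Apply Lemma~\ref{lem:star} to the subdrawing induced by the vertices in $S$, including the corners, and let $vxz$ be the resulting triangle.
By assumption, $vx$ and $vz$ lie in~$S$.
The edge $xz$ crosses neither $va$ nor~$vb$.
It does not cross $ab$ either: this is clear if it is incident to $a$ or $b$, and otherwise it crosses the boundary of $S$ an even number of times.
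So the triangle $vxz$ lies in $S$, and hence so does its bounded side.
This side is therefore empty in the whole drawing.
\end{proof}

\section{Served Corners}\label{sec:corners}

A corner need not be served.
For instance, let $S$ have corners $v,a,b$ and a single interior vertex $w$, with $vw$ crossing $ab$.
Then the only empty side in $S$ has corners $a,b,w$.
Moreover, the hypothesis of Lemma~\ref{lem:unblocked} can fail at two corners of the same side, as already happens in~$\T_5$.
We show that, nevertheless, two corners cannot both be unserved.

\begin{mythm}\label{thm:corners}
In a simple drawing of $K_n$, every side of every triangle has at least two served corners.
\end{mythm}

\begin{proof}
Let $p$ and $q$ be two corners of the given side.
It suffices to show that one of them is served.
Among all sides that are contained in the given one and have $p$ and $q$ as corners, let $S$ be inclusion-minimal, and let $y$ be its third corner.
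If $S$ is empty, then we are done.

Otherwise, consider a vertex $w$ in the interior of~$S$.
By the minimality of $S$, the edges $pw$ and $qw$ do not both lie in~$S$.
So by Observation~\ref{obs:k4}, exactly one of two cases occurs.
Either $pw$ crosses $yq$, and we call $w$ a \emph{$p$-vertex}, or $qw$ crosses $yp$, and we call $w$ a \emph{$q$-vertex}.
In both cases the other two edges from $w$ to the corners lie in~$S$.
The \emph{tail} $\tau(w)$ is the part of the crossing edge that lies in $S$, from the crossing to~$w$.
For a $p$-vertex $w$, we denote by $S_w$ the side of the triangle $yqw$ that is contained in~$S$.
We order the interior vertices of $S$ according to the rotation of $y$, going from $yp$ to $yq$ within~$S$.
The proof now has four steps.

\emph{Step 1: The tails are pairwise disjoint.}
For two vertices of the same kind, the tails belong to adjacent edges.
So let $w$ be a $p$-vertex and $w'$ a $q$-vertex.
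In the side complementary to $S$, the edge $pw$ connects $p$ to an inner point of $yq$, and the edge $qw'$ connects $q$ to an inner point of~$yp$.
These two pairs of points alternate along the triangle.
Hence $pw$ and $qw'$ cross outside of $S$, and they cannot meet again.

\emph{Step 2: There are no interior vertices $w,w'$ such that $yw$ crosses $\tau(w')$ and $yw'$ crosses $\tau(w)$.}
For two vertices of the same kind, this would give a $K_4$ with two crossings.
So let $w$ be a $p$-vertex and $w'$ a $q$-vertex, and assume that $yw$ crosses $\tau(w')$.
The tail $\tau(w)$ runs through $S_w$ from $yq$ to $w$ and cuts $S_w$ into two parts.
Let $W$ be the part that has $yw$ on its boundary.
The tail $\tau(w')$ starts outside of $S_w$ and enters $W$ through~$yw$.
It cannot cross $yq$ or $\tau(w)$, so $w'$ lies in the interior of~$W$.
Since $qw'$ crosses $yw$, Observation~\ref{obs:k4} shows that $yw'$ lies in~$S_w$.
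Both end-vertices of $yw'$ are in $W\setminus\tau(w)$.
Thus $yw'$ crosses $\tau(w)$ an even number of times, that is, not at all.

\emph{Step 3: There is an interior vertex $w$ such that $yw$ crosses no tail.}
This step is in the spirit of the lemma on uncrossed edges in~\cite{fr,r}.
Assume that there is no such vertex.
For each interior vertex $v$, let $f(v)\neq v$ be the vertex whose tail is hit first when walking along $yv$ from~$y$, and let $\pi(v)$ be the part of $yv$ up to that point.
We have $f(v)>v$ for the first vertex in our order and $f(v)<v$ for the last one.
Hence there are consecutive vertices $v<v'$ such that $w=f(v)$ and $w'=f(v')$ satisfy
\[
w'\le v<v'\le w .
\]

We claim that $yw$ crosses $\tau(w')$.
If $w=v'$, then this holds by the definition of~$w'$.
So let $w>v'$.
Consider the arc $\alpha$ that follows $\pi(v')$ and then follows $\tau(w')$ to the boundary of~$S$.
It cuts $S$ into two parts, and the edges $yv$ and $yw$ leave $y$ into different parts.
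By Step~1 and the definition of $\pi$, the connected set $\pi(v)\cup\tau(w)$ meets $\alpha$ only in~$y$.
Therefore $w$ lies in the part into which $yv$ leaves, and $yw$ has to cross~$\alpha$.
As $yw$ cannot cross $yv'$, it crosses $\tau(w')$, as claimed.
By symmetry, $yw'$ crosses $\tau(w)$, which contradicts Step~2.

\emph{Step 4: One of $p$ and $q$ is served.}
By Step~3 and symmetry, we may assume that there is a $p$-vertex $w$ such that $yw$ crosses no tail of a $q$-vertex.
Let $w$ be the last such $p$-vertex in our order.
Suppose that some vertex $x$ in the interior of $S_w$ has its edge $qx$ crossing~$yw$.
This crossing lies in~$S$, so by the choice of $w$, the vertex $x$ is not a $q$-vertex.
Hence it is a $p$-vertex.
By Observation~\ref{obs:k4}, the edge $yx$ lies in $S_w$, and in particular $x>w$.
The tail of a $q$-vertex starts outside of $S_w$ and crosses none of $qy$, $qw$, and $yw$.
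So it does not cross $yx$, which contradicts $w$ being last.
Consequently, no such $x$ exists, and $q$ is served in $S_w\subseteq S$ by Lemma~\ref{lem:unblocked}.
\end{proof}

\section{Superlinear Lower Bounds}\label{sec:lower}

Throughout this section let $n\ge4$, and let $t(v)$ be the number of empty triangles with corner~$v$.
A \emph{gap} of $v$ is the sector between two edges that are consecutive in the rotation of~$v$.
The \emph{angle} of a side at its corner $v$ is the set of gaps of $v$ that the side covers close to~$v$.
For every empty side with corner $v$, we \emph{mark} one gap in its angle at~$v$.
So $v$ has at least one and at most $t(v)$ marked gaps.
If $v$ is served in $S$, then the angle of $S$ at $v$ contains a marked gap.
Thus Theorem~\ref{thm:corners} gives the following.

\begin{myobs}\label{obs:marks}
Among any two angles of a side, at least one contains a marked gap.
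\end{myobs}

We combine this with the usual selection step from the proof of Ramsey's theorem.

\begin{mylem}\label{lem:select}
Let $U$ be a linearly ordered set with $|U|\ge (b+1)^{\ell-1}$, for integers $b,\ell\geq1$.
For each $v\in U$, let the elements after $v$ be partitioned into at most $b$ classes.
Then there are $v_1<\dots<v_\ell$ in $U$ such that, for each $i<\ell$, the elements $v_{i+1},\dots,v_\ell$ lie in a single class of~$v_i$.
\end{mylem}

\begin{proof}
Let $v_1$ be the first element of $U$.
If $\ell\ge2$, then its largest class has at least $((b+1)^{\ell-1}-1)/b\ge(b+1)^{\ell-2}$ elements, and we continue in this class by induction.
\end{proof}

\begin{mythm}\label{thm:monotone-lower}
Every monotone drawing of $K_n$ has $\Omega(n\log n/\log\log n)$ empty triangles.
More precisely, for every integer $K\geq1$, fewer than $(K+2)^{K+2}$ of its vertices satisfy $t(v)\le K$.
\end{mythm}

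\begin{proof}
Order the vertices from left to right and let $U$ be the set of those with $t(v)\le K$.
The edges that leave a vertex $v\in U$ to the right are ordered from top to bottom.
The marked gaps cut this order into at most $K+1$ intervals, which partition the vertices to the right of $v$ into \emph{right classes}.
We define at most $K+1$ \emph{left classes} in the same way.

Assume that $|U|\ge(K+2)^{K+2}$.
Applying Lemma~\ref{lem:select} to the right classes, we get vertices $v_1<\dots<v_{K+3}$.
Let $w=v_{K+3}$.
Two of the other vertices, say $v_i<v_j$, lie in the same left class of~$w$.
Moreover, $v_j$ and $w$ lie in the same right class of~$v_i$.
So the bounded side of the triangle $v_iv_jw$ has no marked gap in its angles at $v_i$ and at~$w$, which contradicts Observation~\ref{obs:marks}.

Finally, the largest $K$ with $(K+2)^{K+2}\le n/2$ is of order $\log n/\log\log n$.
For this $K$, at least $n/2$ vertices satisfy $t(v)>K$, and hence there are at least $Kn/6$ empty triangles.
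\end{proof}

In a general simple drawing, the two unmarked angles found in this proof may belong to different sides of the triangle.
This is what happens in twisted drawings.
We next show that there is no other obstacle.
To this end we use the theorem of Pach, Solymosi, and T\'oth~\cite{pst}:
for all $k$ and $m$ there is an $r$ such that every $\T_k$-free drawing of $K_r$ contains a subdrawing that is weakly isomorphic to the straight-line drawing of $K_m$ with vertices in convex position.

\begin{mythm}\label{thm:twist-free}
For every $k$ there is an $\varepsilon>0$ such that every $\T_k$-free drawing of $K_n$ has $\Omega(n(\log n)^{\varepsilon})$ empty triangles.
\end{mythm}

\begin{proof}
Let $r$ be as above for $m=14^2+1$.
Let $K\geq 1$ and let $U$ be the set of vertices with $t(v)\le K$, in an arbitrary order.
We claim that $|U|<(K+1)^{(K+1)^r}$.

Assume otherwise.
The marked gaps of a vertex $v\in U$ cut its rotation into at most $K$ intervals, which we call the \emph{blocks} of~$v$.
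By Lemma~\ref{lem:select}, there is a sequence of $(K+1)^r$ vertices of $U$ in which every vertex has all its successors in one block.
We apply the lemma again to the reverse of this sequence.
This yields a sequence of $r$ vertices in which every vertex has all its successors in one block and all its predecessors in one block.

Some $m$ of these vertices induce a subdrawing that is weakly isomorphic to one in convex position.
By the Erd\H{o}s--Szekeres theorem on monotone subsequences~\cite{es}, there is a subsequence $u_1,\dots,u_{15}$ of them that appears in this order along the convex polygon.
After possibly reflecting the drawing, the counter-clockwise rotation of each $u_i$, restricted to this subsequence, is $u_{i+1},\dots,u_{15},u_1,\dots,u_{i-1}$.
For $i\notin\{j,j+1\}$, let \emph{sector $j$} of $u_i$ consist of the gaps met when turning counter-clockwise from $u_iu_j$ to $u_iu_{j+1}$.
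Since the successors of $u_i$ lie in one block, at most one sector $j>i$ of $u_i$ contains a marked gap.
Likewise, at most one sector $j<i-1$ does.

Now consider the $13+11+7=31$ triangles $u_iu_{i+d}u_{i+2d}$ with $d\in\{1,2,4\}$.
For each of them, take the side that lies to the left when the corners are visited in this order, and write $\ell=i+2d$.
The angle of this side at $u_i$ consists of the sectors $j$ with $d\le j-i<2d$.
Its angle at $u_\ell$ consists of the sectors $j$ with $d<\ell-j\le2d$.
By Observation~\ref{obs:marks}, one of these two angles contains a marked gap, and we charge the triangle to the respective vertex.
For a fixed vertex, the ranges for $d=1,2,4$ are disjoint.
So every vertex is charged at most once as a first corner and at most once as a last corner.
This allows for only $30$ charges, a contradiction that proves the claim.

For $K+1=\lfloor(\log(n/2))^{1/(r+1)}\rfloor$ we have $(K+1)^{(K+1)^r}\le 2^{(K+1)^{r+1}}\le n/2$.
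As before, we get at least $Kn/6$ empty triangles, so the statement holds with $\varepsilon=1/(r+1)$.
\end{proof}

Call a class of drawings of complete graphs \emph{hereditary} if it is closed under deleting vertices and under weak isomorphism.
A hereditary class that misses $\T_k$ consists of $\T_k$-free drawings.
Since $\T_n$ has $2n-4$ empty triangles, we obtain a characterization.

\begin{mycor}\label{cor:dichotomy}
A hereditary class contains arbitrarily large drawings with $\mathcal{O}(n)$ empty triangles if and only if it contains all twisted drawings.
\end{mycor}

Let us apply this to some well-known classes.
By Theorem~\ref{thm:monotone-lower}, no large twisted drawing is weakly isomorphic to a monotone one.
So there is a $k_0$ such that all monotone drawings are $\T_{k_0}$-free.
In a \emph{cylindrical} drawing, the vertices lie on two concentric circles that no edge crosses.
The vertices of each circle induce a drawing that is weakly isomorphic to a $2$-page book drawing~\cite{aov-ham}, and hence to a monotone drawing.
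Thus cylindrical drawings are $\T_{2k_0}$-free.
Finally, Aichholzer, Orthaber, and Vogtenhuber~\cite{aov-sep} call a drawing \emph{separable} if each edge is part of a simple closed curve that avoids all other vertices and meets each other edge at most once.
They show that separable drawings of complete graphs form a hereditary class that does not contain~$\T_5$.

\begin{mycor}\label{cor:classes}
Monotone, cylindrical, and separable drawings of $K_n$ have $\omega(n)$ empty triangles.
In particular, they satisfy Conjecture~\ref{conj:main} for all sufficiently large~$n$.
\end{mycor}

\section{Monotone Drawings with Few Empty Triangles}\label{sec:construction}

We identify the vertices with $1,\dots,n$ and place them in this order on a horizontal line.
Like Balko, Fulek, and Kyn\v{c}l~\cite{bfk}, we describe a monotone drawing by recording on which side each edge passes each vertex.
The \emph{span} of an edge $e=uv$ with $u<v$ is $\{u,\dots,v\}$.
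A \emph{pattern} for $e$ is a function $s_e$ on the span with $s_e(u)=s_e(v)=0$ and $s_e(x)\in\{+1,-1\}$ for $u<x<v$.
The value $+1$ means that $e$ is to pass above $x$, and $-1$ means below.
The \emph{alternation} of two edges $e$ and $f$ is the number of sign changes of $s_e-s_f$ along the intersection of their spans, where zeros are ignored.
A standard exchange argument shows that the alternations are the only obstruction to simplicity.

\begin{mylem}\label{lem:realize}
Let a pattern be given for each edge of $K_n$.
If adjacent edges have alternation $0$ and all other pairs have alternation at most $1$, then some simple monotone drawing has these patterns.
\end{mylem}

\begin{proof}
Draw the edges as $x$-monotone polygonal arcs in general position that follow their patterns, with as few crossings as possible.
Consider two consecutive common points of edges $e$ and~$f$.
At least one of them is a crossing.
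If there were no vertex between the two arcs connecting these points, then we could exchange the arcs and pull the edges apart where they touch.
This would keep all patterns and reduce the number of crossings.
So there is a vertex between the arcs, and at this vertex the sign of $s_e-s_f$ tells which edge is on top.
The same is true at each end of the common span, unless that end is a shared end-vertex.
Hence every crossing of $e$ and $f$ gives rise to a sign change of $s_e-s_f$, and the drawing is simple.
\end{proof}

\subparagraph*{The Construction.}

Give each vertex $v$ the \emph{color} $c(v)=(-1)^v$.
We define patterns for a drawing $\D_h$ on $n_h=4(2^h-1)$ vertices recursively.
The drawing $\D_0$ has no vertices.
For $h\ge1$, the vertices of $\D_h$ form three consecutive intervals $A$, $G$, and $B$ with $|A|=|B|=n_{h-1}$ and $|G|=4$.
We call $G$ the \emph{gate} of~$\D_h$.
There are three kinds of edges.

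\begin{itemize}
\item \emph{Old edges} lie within $A$ or within $B$.
They have the patterns of a copy of $\D_{h-1}$.
As $|A|$ and $|G|$ are even, both copies keep their colors.
\item \emph{Flat edges} have an end-vertex $g\in G$; if both end-vertices are in $G$, let $g$ be the left one.
Their pattern is $-c(g)$ at all inner vertices of the span.
\item \emph{Long edges} connect some $a\in A$ to some $b\in B$.
For $a<x<b$, their pattern is
\[
s_{ab}(x)=\begin{cases} c(a) & \text{if } x\in A,\\ c(x) & \text{if } x\in G,\\ c(b) & \text{if } x\in B.\end{cases}
\]
\end{itemize}

So all long edges pass below the two odd vertices of the gate and above the two even ones.
The flat edges from an odd gate vertex to $A\cup B$ stay above all vertices that they pass, and those from an even gate vertex stay below.

\begin{mylem}\label{lem:simple}
For every $h$, the patterns above belong to a simple monotone drawing~$\D_h$.
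\end{mylem}

\begin{proof}
We check the condition of Lemma~\ref{lem:realize} by induction on~$h$.
Two old edges satisfy it by induction or have disjoint spans.
For most other pairs we use the following remark.
Suppose that, on the common span of $e$ and $f$, the pattern $s_e$ has a fixed value $\sigma$ except at end-vertices of~$e$.
Then $\sigma(s_e-s_f)$ can only be negative at an end-vertex $x$ of $e$ with $s_f(x)=\sigma$.
Call such an end-vertex \emph{exceptional}.
It is an end of the common span, so the alternation is at most the number of exceptional end-vertices.
Note that a shared end-vertex is never exceptional.

First, let $f$ be old, say within $A$, and let $e$ be flat or long.
Then $e$ has at most one end-vertex in $A$, and $s_e$ is constant on the other vertices of $A$ in its span.
So there is at most one exceptional end-vertex, and there is none if $e$ and $f$ are adjacent.

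Second, let $e$ be flat with pattern $\sigma=-c(g)$, and let $f$ be long.
Since $s_f(g)=c(g)$, the end-vertex $g$ is not exceptional.
If $e$ and $f$ are adjacent, then the other end-vertex of $e$ is shared, so it is not exceptional either.

Third, let $e$ and $f$ both be flat.
If their patterns have opposite values, then no end-vertex is exceptional.
Otherwise, $s_e-s_f$ can be non-zero only at the two ends of the common span, and it is zero at a shared end-vertex.

Finally, let $e=ab$ and $f=a'b'$ both be long, with $a\le a'$.
The difference $s_e-s_f$ vanishes on~$G$.
If $a=a'$, then it also vanishes on~$A$.
If $a<a'$, then it is $c(a)$ at $a'$ and $c(a)-c(a')\in\{0,2c(a)\}$ at the later vertices of $A$, so it has no sign change within~$A$.
The same reasoning applies to~$B$.
Hence the alternation is at most $1$, and it is $0$ if $a=a'$ or $b=b'$.
\end{proof}

\subparagraph*{Counting Empty Triangles.}

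Let $u<v<w$.
A vertex $x$ lies in the interior of the bounded side of the triangle $uvw$ if and only if
\begin{equation}\label{eq:inside}
u<x<v \text{ and } s_{uw}(x)\ne s_{uv}(x),\qquad\text{or}\qquad v<x<w \text{ and } s_{uw}(x)\neq s_{vw}(x).
\end{equation}
We need one more property of the construction.
Two vertices of the same color are not consecutive, and the edge between them was introduced as a flat or a long edge at some stage of the recursion.
In the first case its pattern is opposite to their color, and in the second case its pattern takes both non-zero values.

\begin{myobs}\label{obs:color}
If $u<v$ have the same color in $\D_h$, then $s_{uv}(x)=-c(u)$ for some $u<x<v$.
\end{myobs}

\begin{mythm}\label{thm:upper}
For every $n$ there is a simple monotone drawing of $K_n$ with $\mathcal{O}(n\log^2 n)$ empty triangles.
\end{mythm}

\begin{proof}
Let $F_h$ be the number of edges of $\D_h$ whose pattern does not take both values $+1$ and~$-1$.
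No long edge is of this kind, and there are at most $4n_h$ flat edges.
So $F_h\le 2F_{h-1}+4n_h$.
Since $2n_{h-1}\le n_h$, this gives $F_h\le4hn_h$.

Let $I_h$ be the number of triangles of $\D_h$ whose bounded side is empty.
Exactly $2I_{h-1}$ of them lie within $A$ or within $B$, and at most $6n_h$ have two or more corners in~$G$.
Three cases remain, in each of which we use~\eqref{eq:inside}.

\emph{One corner in each of $A$, $G$, and $B$.}
Let the corners be $a<g<b$ and let $g'$ be the other gate vertex with the color of~$g$.
At $g'$, the edge $ab$ has pattern $c(g)$, while whichever of $ag$ and $gb$ passes $g'$ has pattern $-c(g)$.
So $g'$ lies inside the triangle, and this case contributes nothing.

\emph{One corner in $G$ and two in the same copy.}
Let the corners be $a<a'<g$ with $a,a'\in A$.
The pattern of $ag$ is constant between $a$ and~$a'$.
If the bounded side is empty, then the same is true for the pattern of~$aa'$.
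This leaves at most $4F_{h-1}$ triangles.
Together with those for $B$, we get at most $8F_{h-1}\le16(h-1)n_h$.

\emph{One corner in one copy and two in the other.}
Let the corners be $a<a'<b$ with $a,a'\in A$ and $b\in B$, and assume that the bounded side is empty.
Then $s_{aa'}$ equals $c(a)$ at all vertices between $a$ and~$a'$.
By Observation~\ref{obs:color}, we have $c(a)\neq c(a')$.
So $s_{ab}$ and $s_{a'b}$ differ at every vertex of $A$ after $a'$, which means that $a'$ is the last vertex of~$A$.
The last four vertices of $A$ form a copy of~$\D_1$.
If $a$ were not among them, then $aa'$ would have been introduced as a long edge or as a flat edge with gate vertex~$a$.
In both cases its pattern would take the value $-c(a)$.
So there are at most three choices for $a$, and at most $3|B|$ triangles in total.
In the same way, at most $3|A|$ triangles have one corner in $A$ and two in~$B$.

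Summing up, we obtain
\[
I_h\le 2I_{h-1}+6n_h+16(h-1)n_h+3n_h\le 2I_{h-1}+16hn_h ,
\]
and hence $I_h\le16h^2n_h$ by induction.

Given $n$, let $h$ be minimal with $n_h\ge n$.
Then $n_h<2n+4$ and $h=\mathcal{O}(\log n)$.
Take the subdrawing of $\D_h$ induced by the first $n$ vertices.
No deleted vertex lies in the bounded side of a remaining triangle, so at most $I_h$ of these sides are empty.
A triangle whose unbounded side is empty has both $1$ and $n$ as corners, so there are fewer than $n$ of them.
Altogether there are at most $16h^2n_h+n=\mathcal{O}(n\log^2n)$ empty triangles.
\end{proof}

Since monotone drawings are $\T_k$-free for all $k\ge k_0$, Theorem~\ref{thm:upper} also shows that, for these $k$, Theorem~\ref{thm:twist-free} is best possible up to the value of~$\varepsilon$.

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have shown that the minimum number of empty triangles in monotone drawings of $K_n$ is superlinear, but only by a polylogarithmic factor.
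In our construction, the second logarithm is caused solely by the triangles with one gate vertex and two vertices in the same copy.
We do not know whether these triangles can be avoided.

\begin{myq}
Is the minimum number of empty triangles in a monotone drawing of $K_n$ of order $n\log^2n$?
\end{myq}

The quadratic lower bound holds for convex drawings~\cite{amrs}, which are $\T_5$-free, and it fails for $\T_k$-free drawings when $k$ is large.
It would be interesting to locate the point where it breaks down.

\begin{myq}
Does every $\T_5$-free drawing of $K_n$ have $\Omega(n^2)$ empty triangles?
\end{myq}

Finally, by Theorem~\ref{thm:twist-free}, a large counterexample to Conjecture~\ref{conj:main} has to contain a large twisted subdrawing.
As Theorem~\ref{thm:corners} holds for all simple drawings, it might also help with the following weaker form of the conjecture.

\begin{myq}
Does every simple drawing of $K_n$ have at least $2n-o(n)$ empty triangles?
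\end{myq}

\end{document}
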